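\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{T}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cs}{\mathcal S}
\newcommand{\ca}{\mathcal A}
\newcommand{\aspq}{A^s_{p,q}}
\newcommand{\ls}{\lesssim}
\newcommand{\bpr}{\noindent{\bf Proof.}\ }
\newcommand{\epr}{\hspace*{\fill}$\Box$\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Traces of Radial Functions and Decay of Invariant Functions for the Full Range of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
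We identify the radial subspaces of Besov and Lizorkin-Triebel spaces with weighted spaces on the line, for every smoothness $s\in\R$ and all $p,q>0$. The isomorphism multiplies the profile by a power $|t|^a$, and we determine the admissible exponents. For every compact group of orthogonal transformations we also find, up to constants, the largest value that a normalized invariant function can take at a given point.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1977 Strauss \cite{St} proved his {\em Radial Lemma}: for $d\ge2$, a radial function $f\in H^1(\Rd)$ is continuous away from the origin and is bounded there by $c\,|x|^{(1-d)/2}\|f|H^1(\Rd)\|$. The reason is that the norm of $f$ is a weighted norm of its profile $t\mapsto f(te_1)$.

Building on \cite{SS}, Sickel, Skrzypczak and Vyb\'iral \cite{SSV} extended both facts to the radial subspaces $R\aspq(\Rd)$ of Besov ($A=B$) and Lizorkin-Triebel ($A=F$) spaces. Put
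\[
\sigma_p(d)=d\max\Big(0,\frac1p-1\Big),\qquad \sigma_{p,q}(d)=\max(\sigma_p(d),\sigma_q(d)).
\]
For $p<\infty$ their main results are of three kinds.
\begin{itemize}
\item If $s>\sigma_p(d)$ ($s>\sigma_{p,q}(d)$ for $A=F$), then passing to the profile is an isomorphism of $R\aspq(\Rd)$ onto a space $T\aspq$ which is defined by atomic decompositions \cite[Thm.~3]{SSV}.
\item If moreover $s>d/p-1$, then $T\aspq$ is the even part of the weighted space $\aspq(\R,|t|^{d-1})$ \cite[Thm.~9]{SSV}.
\item Radial functions obey pointwise bounds at infinity and at the origin, which depend on the position of $s$ relative to $1/p$ and $d/p$ \cite[Thms.~10, 13, 14]{SSV}.
\end{itemize}
Later work gave characterizations by differences \cite{SSV2} and a weighted trace theorem for block-radial functions with $1<p<\infty$ and large $s$ \cite{DS}. Sobolev spaces of integer order were settled by Ostermann \cite{Os} and by Mihula and Vyb\'iral \cite{MV}. The results just listed say nothing about the profiles for small or negative $s$, and they do not identify $T\aspq$ with a known space when $s<d/p-1$.

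We prove a trace theorem without any restriction on $s$ (Theorem \ref{main}). After multiplication by a suitable power $|t|^a$, the profiles form the even part of a weighted space on $\R$. The admissible exponents $a\in(-1,d)$ are determined exactly, and there always is one.

One may hope that $a=0$ always works, provided that distributions supported at the origin are ignored. Theorem \ref{plain} shows that this is true if, and only if, $d/p-s$ avoids an explicit set of integers.

Finally, Theorem \ref{decay} gives the optimal Radial Lemma for an arbitrary closed subgroup of $O(d)$, at every point and for all parameters. As in \cite{SSV}, we do not treat homogeneous spaces or the spaces $F^s_{\infty,q}$.

Our tools are Peetre maximal functions and local means. They are combined with a regularization at the origin in the manner of Hadamard's finite part. All results are stated in Section \ref{results}. The trace theorems are proved in Section \ref{traces}, the pointwise estimates in Section \ref{decayproofs}.

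\subsection*{Notation}

Throughout, $A\in\{B,F\}$, $s\in\R$ and $0<p,q\le\infty$, with $p<\infty$ if $A=F$. We write $\R_+=(0,\infty)$ and $\Sigma_n=\{n,n+2,n+4,\dots\}$. The area of the unit sphere of $\R^n$ is $\omega_n$, with $\omega_1=2$. The constants in $\ls$ and $\asymp$ depend only on the fixed parameters and on auxiliary functions. Further conventions are as follows.
\begin{itemize}
\item We put $r=q$ if $A=B$, $r=p$ if $A=F$, and $1/r'=\max(0,1-1/r)$.
\item $RE$ is the $O(n)$-invariant part of a space $E$ of distributions on $\R^n$. For $n=1$ this is the even part. $R_GE$ is the $G$-invariant part.
\item $\ca(\Omega)$ stands for $\ell_q(L_p(\Omega))$ if $A=B$ and for $L_p(\Omega,\ell_q)$ if $A=F$.
\item $\psi\in C_0^\infty(\R)$ is even, $0\le\psi\le1$, $\psi=1$ on $[-1,1]$ and $\supp\psi\subset[-2,2]$.
\item $S_0$ is the Fourier multiplier with symbol $\psi(|\xi|)$. For $j\ge1$, $S_j$ has the symbol $\psi(2^{-j}|\xi|)-\psi(2^{1-j}|\xi|)$.
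\end{itemize}
Statements of \cite{SSV} are numbered as in the arXiv version.

\section{Main results}\label{results}

\subsection{The traces of radial subspaces}

\subsubsection{The target spaces}

\begin{Def}
Let $\gamma\in\R$. The space $A^{s,\gamma}_{p,q}(\R^n)$ consists of all $f\in\cs'(\R^n)$ with
\[
\|f|A^{s,\gamma}_{p,q}(\R^n)\|:=\big\|\,\big(2^{js}(2^{-j}+|x|)^\gamma S_jf(x)\big)_{j\ge0}\,\big|\ca(\R^n)\big\|<\infty .
\]
\end{Def}

These are 2-microlocal spaces in the sense of \cite{Ke}, and $A^{s,0}_{p,q}=\aspq$. Let $p<\infty$ and $\gamma>-1/p$. Replacing $2^{-j}+|x|$ by $|x|$ then gives the usual space $\aspq(\R,|t|^{\gamma p})$ with a Muckenhoupt weight, see \cite{Bui}.

\begin{Lem}\label{weighted}
If $p<\infty$ and $\gamma>-1/p$, then $RA^{s,\gamma}_{p,q}(\R)=R\aspq(\R,|t|^{\gamma p})$ with equivalent quasi-norms.
\end{Lem}

Every radial distribution has a profile on the open half line.

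\begin{Def}
For $f\in R\cs'(\R^n)$ we define $\tr f\in\mathcal D'(\R_+)$ by
\[
\langle\tr f,\chi\rangle:=\omega_n^{-1}\big\langle f,\,|x|^{1-n}\chi(|x|)\big\rangle,\qquad \chi\in C_0^\infty(\R_+).
\]
\end{Def}

If $f$ is locally integrable, then $\tr f(t)=f(te_1)$. Averaging test functions over $O(n)$ shows that $\tr f=0$ exactly when $\supp f\subset\{0\}$.

\subsubsection{The trace theorem}

For $-1<a<d$, $f\in R\cs'(\Rd)$ and $g\in R\cs'(\R)$ we consider the series
\begin{equation}\label{series}
\tr_af:=\sum_{j=0}^\infty|t|^a\,(S_jf)(te_1),\qquad \ext_ag:=\sum_{j=0}^\infty|x|^{-a}\,(S_jg)(|x|).
\end{equation}
Their terms are tempered distributions on $\R$ and on $\Rd$, respectively. For Schwartz functions the sums are $|t|^af(te_1)$ and $|x|^{-a}g(|x|)$. Whenever the first series converges, its sum equals $t^a\tr f$ on $\R_+$.

\begin{T}\label{main}
Let $d\ge2$, $-1<a<d$ and $\tau=s-d/p$. The series \eqref{series} converge in $\cs'$ and define mutually inverse isomorphisms between
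\[
R\aspq(\Rd)\qquad\text{and}\qquad RA^{s,\frac{d-1}p-a}_{p,q}(\R)
\]
if, and only if, one of the following conditions holds:
\begin{itemize}
\item[{\rm(a)}] $\tau>-1$ and $a=0$;
\item[{\rm(b)}] $-d<\tau<0$ and $-1<\tau+a<0$;
\item[{\rm(c)}] $\tau<1-d$ and $a=d-1$.
\end{itemize}
In particular, an admissible exponent $a$ exists for all $s,p,q$.
\end{T}

For $s>-1$ the classical weighted spaces suffice.

\begin{Cor}\label{classical}
Let $d\ge2$, $p<\infty$ and $s>-1$. Then there is an admissible $a<d/p$. For every such $a$, the map $\tr_a$ is an isomorphism of $R\aspq(\Rd)$ onto $R\aspq(\R,|t|^{d-1-ap})$.
\end{Cor}

\begin{Rem}\rm
(i) Corollary \ref{classical} covers the whole range of \cite[Thm.~3]{SSV}. There it identifies the atomic trace spaces: $T\aspq=|t|^{-a}R\aspq(\R,|t|^{d-1-ap})$.

(ii) Case (a) is the conclusion of \cite[Thm.~9]{SSV}, now without the hypotheses $s>\sigma_p(d)$ and $s>\sigma_{p,q}(d)$. For $p=\infty$ it extends \cite[Thm.~2]{SSV} from $s>0$ to $s>-1$.

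(iii) In \cite{DS} an abstract isomorphism for small $s$ is derived from the one for large $s$ by lifting. That map is not local, and it does not describe the profiles.
\end{Rem}

\subsubsection{The trace without a multiplier}

Let $Y=RA^{s,(d-1)/p}_{p,q}(\R)$. This is $R\aspq(\R,|t|^{d-1})$ if $p<\infty$ and $RB^s_{\infty,q}(\R)$ if $p=\infty$. For $s<d/p-1$ the space $Y$ contains the Dirac distribution, so it is natural to compare only the restrictions to $\R_+$.

\begin{T}\label{plain}
Let $d\ge2$.
\begin{itemize}
\item[{\rm(i)}] $\tr\big(R\aspq(\Rd)\big)\subset\tr Y$ if, and only if, $d/p-s\notin\Sigma_1\setminus\Sigma_d$.
\item[{\rm(ii)}] $\tr Y\subset\tr\big(R\aspq(\Rd)\big)$ if, and only if, $d/p-s\notin\Sigma_d\setminus\Sigma_1$.
\end{itemize}
When an inclusion holds, it is realized by a bounded linear operator between $R\aspq(\Rd)$ and $Y$ which preserves the trace.
\end{T}

\begin{Rem}\rm
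(i) Hence the trace space is the restriction of $Y$ to $\R_+$, with the following exceptions. For odd $d$ these are $d/p-s\in\{1,3,\dots,d-2\}$. For even $d$ they are the odd positive integers and the even integers $\ge d$. In the exceptional cases the trace space is still described by Theorem \ref{main}.

(ii) The statement of \cite[Thm.~9]{SSV} includes the limiting case $s=d/p-1$, $r\le1$. By Theorem \ref{plain}(i) this case has to be removed. The obstruction is easy to see. In the range of that theorem the functions $2^k\psi(2^k|x|)$ are bounded in $A^{d/p-1}_{p,q}(\Rd)$. Their profiles tend to a multiple of the Dirac distribution, which does not belong to $Y$.
\end{Rem}

\subsection{Decay and boundedness of invariant functions}

Let $G$ be a closed subgroup of $O(d)$. We equip its Lie algebra $\mathfrak g$ with the Hilbert-Schmidt norm. For $x\in\Rd$ let $L_x:\mathfrak g\to\Rd$ be the map $L_xX=Xx$. Let $\rho_1(x)\ge\dots\ge\rho_d(x)\ge0$ be the square roots of the eigenvalues of $L_xL_x^*$. Exactly $\dim Gx$ of them are positive, and $\rho_d(x)=0$ because $Xx\perp x$. We put
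\[
V_j(x):=\prod_{k=1}^d\big(2^{-j}+\rho_k(x)\big),\qquad
E(x):=\big\|\,\big(2^{-js}\,V_j(x)^{-1/p}\big)_{j\ge0}\,\big|\ell_{r'}\big\| .
\]
Let $\Omega=\{x:E(x)<\infty\}$. Thus $x\in\Omega$ if, and only if, either $s>(d-\dim Gx)/p$, or $s=(d-\dim Gx)/p$ and $r\le1$.

\begin{T}\label{decay}
Let $G$ be a closed subgroup of $O(d)$.
\begin{itemize}
\item[{\rm(i)}] The set $\Omega$ is open. Every $f\in R_G\aspq(\Rd)$ is continuous on $\Omega$, and
\[
|f(x)|\ls E(x)\,\|f|\aspq(\Rd)\|,\qquad x\in\Omega .
\]
\item[{\rm(ii)}] If $p,r<\infty$, then every such $f$ satisfies $f(x)/E(x)\to0$ as $|x|\to\infty$ in $\Omega$.
\item[{\rm(iii)}] For all $x\in\Rd$, with constants independent of $x$,
\[
\sup\big\{|f(x)|:\ f\in R_GC_0^\infty(\Rd),\ \|f|\aspq(\Rd)\|\le1\big\}\asymp E(x).
\]
\item[{\rm(iv)}] There is an $f\in R_G\aspq(\Rd)$ whose restriction to an open set $U\not\subset\Omega$ never belongs to $L_\infty(U)$.
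\end{itemize}
\end{T}

\begin{Rem}\rm
(i) For $G=O(d)$ we have $V_j(x)\asymp2^{-j}(2^{-j}+|x|)^{d-1}$. Let $p<\infty$, and suppose that $s>1/p$, or that $s=1/p$ and $r\le1$. Then $E(x)\asymp|x|^{(1-d)/p}$ for $|x|\ge1$. For $0<|x|\le1/2$ we get $E(x)\asymp|x|^{s-d/p}$ if $s<d/p$, and $E(x)\asymp|\log|x||^{1/r'}$ if $s=d/p$. These are the bounds of \cite[Thms.~10, 13, 14]{SSV}. The conditions involving $\sigma_p(d)$ and $\sigma_q(d)$ in the sharpness statements of that paper (Thm.~10(iv), Thm.~13(ii), Lemma~4) turn out to be unnecessary.

(ii) For $G=O(d_1)\times\dots\times O(d_m)$ and $x=(x^1,\dots,x^m)$ we have
\[
V_j(x)\asymp2^{-jm}\prod_{k}(2^{-j}+|x^k|)^{d_k-1}.
\]
For $O(n)$ acting by conjugation on symmetric matrices with eigenvalues $\lambda_1,\dots,\lambda_n$ we have $V_j\asymp2^{-jn}\prod_{k<l}(2^{-j}+|\lambda_k-\lambda_l|)$.

(iii) Decay estimates for general groups go back to Skrzypczak \cite{Sk}. Gro{\ss}e and Schneider \cite{GS} bound $|f(x)|$ by the volume of a principal orbit to the power $-1/p$, also on manifolds. Sharp bounds for block-radial functions in homogeneous Sobolev spaces are due to Skrzypczak and Tintarev \cite{ST}. The number $V_j(x)$ is comparable to the volume of the $2^{-j}$-neighbourhood of the orbit. For Bessel potential spaces, a sum of this form is what the Hedberg-Wolff inequality gives for the capacity of an orbit, cf.\ \cite[Ch.~4]{AH}.
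\end{Rem}

\section{Traces of radial subspaces -- proofs}\label{traces}

\subsection{Maximal functions and local means}

We use two known characterizations. Let
\[
S_j^*f(x):=\sup_y|S_jf(y)|\,(1+2^j|x-y|)^{-N}.
\]
Let $\phi_0\in RC_0^\infty(\R^n)$ be supported in the unit ball with $\int\phi_0\ne0$, and put $\phi_i=2^{in}(\Delta^M\phi_0)(2^i\cdot)$ for $i\ge1$.
\begin{itemize}
\item[(P)] If $N$ is large, then replacing $S_jf$ by $S_j^*f$ in $\|f|A^{s,\gamma}_{p,q}(\R^n)\|$ gives an equivalent expression on $\cs'(\R^n)$.
\item[(L)] If $M$ is large, then the same is true with $\phi_j*f$ in place of $S_jf$.
\end{itemize}
Both are cases of the local means theorem of \cite{Ke}, see also \cite{KV}. Statement (P) also holds for the spaces with Muckenhoupt weights \cite{Bui}. We always fix $N$ first and then take $M$ as large as needed.

The $\min(1,p,q)$-th power of the quasi-norm of $\ca$ is subadditive. Hence, for $\varepsilon>0$,
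\begin{equation}\label{young}
(u_j)_j\mapsto\Big(\sum_j2^{-\varepsilon|i-j|}|u_j|\Big)_i\quad\text{is bounded on $\ca(\Omega)$ and on $\ell_r$.}
\end{equation}
For $\beta\in\R$ and functions $u_j$ on $[0,\infty)$ we write
\[
\|u_j\|_\beta:=\big\|2^{js}(2^{-j}+t)^\beta u_j(t)\,\big|\ca(\R_+)\big\|,\qquad \tau:=s-\beta-\frac1p .
\]

\begin{Lem}\label{origin}
Let $\theta>-1/p$ or $\theta=0$.

{\rm(i)} If $L>\theta+1/p$, then $\big\|2^{j/p}c_j(2^jt)^\theta(1+2^jt)^{-L}\,\big|\ca(\R_+)\big\|\ls\|c|\ell_r\|$.

{\rm(ii)} Suppose that $0\le u_j(t)\le u_j(t')(1+2^j|t-t'|)^N$ for all $t,t'\ge0$. Then
\[
\|2^{j\tau}u_j(0)|\ell_r\|\ls\|u_j\|_\beta\asymp\Big\|\Big(\frac t{2^{-j}+t}\Big)^\theta u_j\Big\|_\beta .
\]
\end{Lem}

\bpr
(i) The case $p=\infty$ is clear. Otherwise we split the $j$-th function according to $2^\nu\le2^jt<2^{\nu+1}$, $\nu\in\Z$. For fixed $\nu$ these intervals are disjoint in $j$. So the $\nu$-th piece has quasi-norm $\asymp2^{\nu(\theta+1/p)}(1+2^\nu)^{-L}\|c|\ell_r\|$, and we can sum over $\nu$.

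(ii) We split at $t=2^{-j}$. For $t\ge2^{-j}$ the additional factor is $\asymp1$, and for $t<2^{1-j}$ we have $u_j(t)\asymp u_j(0)$. The intervals $[2^{-j},2^{1-j})$ are disjoint, so the part $t\ge2^{-j}$ dominates $\|2^{j\tau}u_j(0)|\ell_r\|$. By (i), this number dominates the part $t<2^{-j}$, with or without the factor.
\epr

It is convenient to put
\[
X_n^\beta:=RA^{s,\beta-(n-1)/p}_{p,q}(\R^n).
\]
In Theorem \ref{main} the two spaces are $X_d^\beta$ and $X_1^{\beta-a}$ with $\beta=(d-1)/p$, and then $\tau=s-d/p$.

For radial $f$ we have $S_j^*f(x)=f_j^*(|x|)$, and the functions $f_j^*$ satisfy the hypothesis of Lemma \ref{origin}(ii). We put $c_j(f):=2^{j\tau}f_j^*(0)$. Polar coordinates, (P), (L) and Lemma \ref{origin}(ii) with $\theta=(n-1)/p$ give
\begin{equation}\label{norms}
\|c_j(f)|\ell_r\|\ls\|f_j^*\|_\beta\asymp\|f|X_n^\beta\|\ls\|(\phi_j*f)(te_1)\|_\beta .
\end{equation}

\noindent{\bf Proof of Lemma \ref{weighted}.}
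Apply (P) to both spaces, and use Lemma \ref{origin}(ii) with $\theta=\beta=\gamma$.
\epr

\begin{Lem}\label{inj}
If $\tau>-n$, then $\tr$ is injective on $X_n^\beta$.
\end{Lem}

\bpr
A nonzero radial $f$ supported at the origin has the form $\sum_{\ell\le k}\alpha_\ell\Delta^\ell\delta$ with $\alpha_k\ne0$. By scaling, $f_j^*(0)\gtrsim2^{j(n+2k)}$ for large $j$. Hence $c_j(f)$ is unbounded, and $f\notin X_n^\beta$ by \eqref{norms}.
\epr

\subsection{The dyadic pieces of a radial distribution}\label{pieces}

Let $f\in X_n^\beta$ and $h_j(t):=(S_jf)(te_1)$. Let $D_n=\partial_t^2+(n-1)t^{-1}\partial_t$ be the radial part of the Laplacian. Recall that $h(|x|)$ is smooth if $h$ is smooth and even \cite{Wh}.

We can write $S_jf=2^{jn}\zeta(2^j\cdot)*S_jf$ with a fixed $\zeta\in R\cs(\R^n)$. For $j\ge1$ we can also write
\[
S_jf=4^{-jM}\Delta^M\big(2^{jn}\widetilde\zeta(2^j\cdot)*S_jf\big),
\]
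where $\widetilde\zeta\in R\cs(\R^n)$ has the symbol $(-|\xi|^2)^{-M}$ on $1/2\le|\xi|\le2$. Consequently there are smooth even functions $b_j$ with
\begin{equation}\label{control}
h_j=4^{-jM}D_n^Mb_j\quad(j\ge1),\qquad |h_j^{(\nu)}(t)|+|b_j^{(\nu)}(t)|\le C_\nu\,2^{j\nu}f_j^*(|t|).
\end{equation}
For every $m$, bounds of this form for an even function $h$ are preserved by $4^{-j}D_m$. For $|t|\ge2^{-j}$ this is Leibniz' rule. For $|t|\le2^{-j}$ one uses $h'(t)/t=\int_0^1h''(\theta t)\,d\theta$.

\begin{Lem}\label{cancel}
Let $j\ge1$ and $\Phi\in C^\infty(\R_+)$.

{\rm(i)} Let $\Phi$ be supported in an interval $J\subset[\eta/2,\infty)$ of length at most $2\eta$, and let $|\Phi^{(\nu)}|\le\eta^{-\nu}$ for $\nu\le2M$. Then
\[
\Big|\int h_j\Phi\,dt\Big|\ls\eta\,(2^j\eta)^{-2M}\sup_Jf_j^* .
\]

{\rm(ii)} Let $0<\kappa<2M-N$, and let $|\Phi^{(\nu)}(t)|\le t^{\kappa-1-\nu}$ for $\nu\le2M$. Then
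\[
\Lambda_j(\Phi):=\lim_{k\to\infty}\int_0^\infty h_j(t)\,\Phi(t)\,\psi(2^{-k}t)\,dt
\]
exists, and $|\Lambda_j(\Phi)|\ls2^{-j(\kappa+\tau)}c_j(f)$.

{\rm(iii)} If in addition $\kappa\in\Sigma_n$, then $\Lambda_j(t^{\kappa-1})=0$.
\end{Lem}

\bpr
(i) Integrate by parts in \eqref{control}. The transpose of $D_n^M$ is a linear combination of the operators $t^{\nu-2M}\partial_t^\nu$, $\nu\le2M$.

(ii) The integral with the cut-off $\psi(2^jt)$ is $\ls2^{-j\kappa}f_j^*(0)$, since $\kappa>0$. For $k\ge1$ consider the integral with the cut-off $\psi(2^{j-k}t)-\psi(2^{j-k+1}t)$. By (i) with $\eta=2^{k-j}$, it is $\ls2^{(k-j)\kappa}\,2^{-(2M-N)k}f_j^*(0)$. This is summable in $k$.

(iii) Up to a constant, the $k$-th integral in the definition of $\Lambda_j$ equals
\[
4^{-jM}\int_{\R^n}b_j(|x|)\,\Delta^M\big(|x|^{\kappa-n}\psi(2^{-k}|x|)\big)\,dx .
\]
Here $|x|^{\kappa-n}$ is a polynomial of degree less than $2M$. So the integrand is supported in $2^k\le|x|\le2^{k+1}$, and for fixed $j$ the integral is $O(2^{k(\kappa+N-2M)})$.
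\epr

\subsection{Change of dimension}

All positive assertions of Theorems \ref{main} and \ref{plain} come from the next result. Note that replacing $\beta$ by $\beta-a$ replaces $\tau$ by $\tau+a$.

\begin{Prop}\label{transfer}
Let $m,n\in\N$, $\beta\in\R$ and $a>-m$. Suppose that
\begin{itemize}
\item[{\rm(S)}] $a=0$ or $\tau<0$;
\item[{\rm(M)}] if $-\tau-a\in\Sigma_m$, then $-\tau\in\Sigma_n$.
\end{itemize}
Then there is a bounded linear operator $T:X_n^\beta\to X_m^{\beta-a}$ with $\tr Tf=t^a\tr f$. If $\tau+a>-m$ or $a=n-m$, then
\begin{equation}\label{formula}
Tf=\sum_{j=0}^\infty|y|^a\,h_j(|y|)\qquad\text{in }\cs'(\R^m).
\end{equation}
\end{Prop}

\bpr
{\em Step 1.} Definition of $T$. We write $c_j=c_j(f)$ and $\kappa_\ell=a+m+2\ell>0$. Let $\ell_0$ be the least $\ell\in\N_0$ with $\kappa_\ell+\tau>0$. We take $2M>\max(2\ell_0,N+\kappa_{\ell_0})$. For $\ell<\ell_0$ we put
\[
\mu_{0,\ell}:=0,\qquad \mu_{j,\ell}:=\Lambda_j(t^{\kappa_\ell-1})\quad(j\ge1).
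\]
If $\kappa_\ell+\tau=0$, then $\kappa_\ell\in\Sigma_n$ by (M), and so $\mu_{j,\ell}=0$ by Lemma \ref{cancel}(iii). Therefore
\begin{equation}\label{mu}
|\mu_{j,\ell}|\ls2^{-j(\kappa_\ell+\tau)}c_j,\qquad\text{and}\quad\mu_{j,\ell}=0\ \text{ unless }\ \kappa_\ell+\tau<0 .
\end{equation}
For $\Phi\in\cs(\R^m)$ let $K(u)=\int_{S^{m-1}}\Phi(u\omega)\,d\omega$. This is an even Schwartz function on $\R$. We define $g_j\in R\cs'(\R^m)$ by
\begin{equation}\label{gj}
\langle g_j,\Phi\rangle:=\int_0^\infty u^{a+m-1}h_j(u)K(u)\,du-\sum_{\ell<\ell_0}\frac{K^{(2\ell)}(0)}{(2\ell)!}\,\mu_{j,\ell}.
\end{equation}
Outside the origin, $g_j$ is the function $|y|^ah_j(|y|)$. For $j\ge1$ we have
\[
\langle g_j,\Phi\rangle=\Lambda_j\big(u^{a+m-1}(K-P)\big),
\]
where $P$ is the Taylor polynomial of $K$ at $0$ of degree less than $2\ell_0$.

Suppose that, for some $i\ge0$ and $Q>0$,
\begin{equation}\label{Q}
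|K^{(\nu)}(u)|\le Q\,(2^{-i}+|u|)^{-\nu},\qquad\nu\le2M .
\end{equation}
Then $|(K-P)^{(\nu)}(u)|\ls Q\,4^{i\ell_0}u^{2\ell_0-\nu}$ for all $u>0$. For $\nu\le2\ell_0$ this is Taylor's formula, and for $\nu>2\ell_0$ it follows directly from \eqref{Q}. Lemma \ref{cancel}(ii) now yields
\begin{equation}\label{pair}
|\langle g_j,\Phi\rangle|\ls Q\,4^{i\ell_0}\,2^{-j(\kappa_{\ell_0}+\tau)}c_j,\qquad j\ge1 .
\end{equation}
For $i=0$ we may take a Schwartz seminorm of $\Phi$ as $Q$. Since $(c_j)$ is bounded, the series $Tf:=\sum_jg_j$ converges in $\cs'(\R^m)$. The map $T$ is linear, and $\tr Tf=\sum_jt^ah_j=t^a\tr f$.

If $\tau+a>-m$, then $\ell_0=0$. If $a=n-m$, then all $\kappa_\ell$ belong to $\Sigma_n$, so all $\mu_{j,\ell}$ vanish. In both cases \eqref{formula} follows.

\medskip
{\em Step 2.} The local means of $g_j$. We claim that there is an $\varepsilon>0$ with the following property. For any given $L$ and all large $M$, for $x\in\R^m$ and $t=|x|$,
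\begin{equation}\label{key}
|\phi_i*g_j(x)|\ls2^{-L|i-j|}(2^{-i}+t)^af_j^*(t)+2^{-\varepsilon|i-j|}\,2^{-i(\tau+a)}(1+2^it)^{-L}c_j .
\end{equation}
We apply \eqref{gj} to $\Phi=\phi_i(x-\cdot)$. Then $K$ is supported in $\big||u|-t\big|\le2^{-i}$. The set $\{\omega\in S^{m-1}:|x-u\omega|\le2^{-i}\}$ has measure $\ls(1+2^it)^{1-m}$. Hence
\begin{equation}\label{K}
|K^{(\nu)}(u)|\ls2^{i(m+\nu)}(1+2^it)^{1-m}.
\end{equation}

{\em Substep 2.1.} Let $j>i$ and $t\ge2^{1-i}$. Then $P=0$, and $u\asymp t$ on $\R_+\cap\supp K$. By \eqref{K}, the $\nu$-th derivative of $u^{a+m-1}K(u)$ is $\ls t^a2^{i(1+\nu)}$. Lemma \ref{cancel}(i) with $\eta=2^{-i}$ gives the bound $2^{-(2M-N)(j-i)}\,t^af_j^*(t)$. This is covered by the first term of \eqref{key}.

{\em Substep 2.2.} Let $j>i$ and $t<2^{1-i}$. Then \eqref{Q} holds with $Q\asymp2^{im}$, and \eqref{pair} gives the bound
\[
2^{-(j-i)(\kappa_{\ell_0}+\tau)}\,2^{-i(\tau+a)}c_j .
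\]
Since $\kappa_{\ell_0}+\tau>0$, this is covered by the second term.

{\em Substep 2.3.} Let $j\le i$. The sum over $\ell$ in \eqref{gj} vanishes if $t\ge2^{1-i}$. Otherwise, by \eqref{mu} and \eqref{K}, its nonzero terms are
\[
\ls2^{(i-j)(\kappa_\ell+\tau)}\,2^{-i(\tau+a)}c_j\qquad\text{with }\kappa_\ell+\tau<0 .
\]
They are covered by the second term of \eqref{key}.

It remains to estimate $\phi_i*H(x)$ for $H(y)=|y|^ah_j(|y|)$. If $i=0$, then $j=0$, and $a>-m$ gives the bound $(1+t)^af_0^*(t)$. Let $i\ge1$. If $H$ is smooth near the ball $\{|y-x|\le2^{-i}\}$, then
\begin{equation}\label{move}
|\phi_i*H(x)|\ls4^{-iM}\sup_{|y-x|\le2^{-i}}|\Delta^MH(y)| .
\end{equation}
For $a=0$ we have $\Delta^MH(y)=(D_m^Mh_j)(|y|)$. By the observation after \eqref{control}, the right-hand side of \eqref{move} is then $\ls4^{-M(i-j)}f_j^*(t)$, as required.

Now let $a\ne0$, so that $\tau<0$ by (S). For $t\ge2^{1-i}$, \eqref{control} and \eqref{move} give
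\[
|\phi_i*H(x)|\ls4^{-iM}\,t^a\max(2^j,1/t)^{2M}f_j^*(t).
\]
If also $t\ge2^{-j}$, this is covered by the first term of \eqref{key}. If $2^{1-i}\le t<2^{-j}$, it is
\[
\ls2^{-ia}(1+2^it)^{a-2M}f_j^*(0)=2^{(i-j)\tau}\,2^{-i(\tau+a)}(1+2^it)^{a-2M}c_j .
\]
For $t<2^{1-i}$ the same bound follows directly from the local integrability of $|y|^a$. Since $\tau<0$, it is covered by the second term. This proves \eqref{key}.

\medskip
{\em Step 3.} Summation. Multiply \eqref{key} by $2^{is}(2^{-i}+t)^{\beta-a}$. The result is at most a constant times
\[
2^{-(L-|s|-|\beta|)|i-j|}\;2^{js}(2^{-j}+t)^\beta f_j^*(t)+2^{i/p}(1+2^it)^{\beta-a-L}\,2^{-\varepsilon|i-j|}c_j .
\]
We take $L$ large and sum over $j$. By \eqref{young}, Lemma \ref{origin}(i) and \eqref{norms},
\[
\|Tf|X_m^{\beta-a}\|\ls\|f_j^*\|_\beta+\|c|\ell_r\|\ls\|f|X_n^\beta\| .
\]
\epr

\subsection{Test functions}

We first record a standard estimate. Let $\Gamma\subset\R^n$ be compact and $\Psi_j=4^{-jM}\Delta^M\widetilde\Psi_j$. Suppose that $\widetilde\Psi_j$ is supported in $\{\dist(\cdot,\Gamma)\le2^{-j}\}$ and that $|D^\alpha\widetilde\Psi_j|\ls2^{j|\alpha|}$ for $|\alpha|\le4M$. Moving $\Delta^M$ from the finer factor of the convolution to the coarser one gives
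\begin{equation}\label{atom}
|\phi_i*\Psi_j|\ls4^{-M|i-j|}\,\chi_{\{\dist(\cdot,\Gamma)\le2^{1-\min(i,j)}\}} .
\end{equation}
We call $h$ an {\em atom} on $\R^n$ if $h=\Delta^Mb$, where $b\in RC_0^\infty(\R^n)$ is supported in the closed unit ball and $M$ is large.

\begin{Lem}\label{test}
{\rm(i)} If $\kappa>0$ and $\kappa\notin\Sigma_n$, then there is an atom $h$ on $\R^n$ with $\int_0^\infty h(ue_1)\,u^{\kappa-1}du=1$.

{\rm(ii)} For every atom $h$ on $\R^n$,
\[
\Big\|\sum_{j\ge1}\lambda_j2^{-j\tau}h(2^j\cdot)\,\Big|X_n^\beta\Big\|\ls\|\lambda|\ell_r\| .
\]

{\rm(iii)} Let $\Theta=\Delta^k\widetilde\Theta$ with $\widetilde\Theta\in C_0^\infty(\R^n)$, $k\in\N_0$ and $2k>\tau$. Then
\[
\big\|\big(2^{i(\tau+n)}\langle g,\Theta(2^i\cdot)\rangle\big)_{i\ge0}\,\big|\ell_r\big\|\ls\|g|X_n^\beta\|,\qquad g\in X_n^\beta .
\]
\end{Lem}

\bpr
(i) The function $|x|^{\kappa-n}$ is locally integrable and not smooth at $0$. By elliptic regularity, the radial distribution $\Delta^M|x|^{\kappa-n}$ does not vanish on the open unit ball. So it does not annihilate every radial $b$ supported there.

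(ii) The series converges in $\cs'$, because $\langle h(2^j\cdot),\Phi\rangle=O(4^{-jM})$. Call its sum $f$. For given $L$ and large $M$, \eqref{atom} with $\Gamma=\{0\}$ gives
\[
|\phi_i*f(x)|\ls2^{-i\tau}(1+2^i|x|)^{-L}\sum_j2^{-|i-j|}|\lambda_j| .
\]
Now use \eqref{norms}, Lemma \ref{origin}(i) and \eqref{young}.

(iii) We apply \eqref{control} to $g$. For $j\le i$ we move $\Delta^k$ onto $S_jg$. For $j>i$ we move $\Delta^M$ from $S_jg$ onto $\Theta(2^i\cdot)$. This gives
\[
2^{i(\tau+n)}|\langle S_jg,\Theta(2^i\cdot)\rangle|\ls c_j(g)\cdot
\begin{cases}2^{-(i-j)(2k-\tau)},&j\le i,\\ 2^{-(j-i)(2M-N+\tau)},&j>i.\end{cases}
\]
The claim follows from \eqref{young} and \eqref{norms}.
\epr

\subsection{Proof of Theorem \ref{main} and Corollary \ref{classical}}

Let $\beta=(d-1)/p$. In the notation of Proposition \ref{transfer}, the operator $\tr_a$ corresponds to the data $(n,m,\beta,\tau,a)=(d,1,\beta,\tau,a)$. The operator $\ext_a$ corresponds to $(1,d,\beta-a,\tau+a,-a)$.

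\medskip
{\em Step 1.} Sufficiency. In each of the cases (a), (b), (c), condition (S) holds for both sets of data.

In the cases (a) and (b) we have $\tau+a>-1$ and $\tau>-d$. So (M) is void and \eqref{formula} applies in both directions. Thus $\tr_a$ and $\ext_a$ are bounded, and both compositions preserve the trace on $\R_+$. By Lemma \ref{inj}, both compositions are the identity.

In case (c) we have $a=n-m$ for both sets of data. So (M) holds and \eqref{formula} applies again. For even $\Phi\in\cs(\R)$, polar coordinates give
\[
\langle\tr_af,\Phi\rangle=\frac2{\omega_d}\big\langle f,\Phi(|\cdot|)\big\rangle,\qquad
\big\langle\ext_ag,\Phi(|\cdot|)\big\rangle=\frac{\omega_d}2\langle g,\Phi\rangle .
\]
The map $\Phi\mapsto\Phi(|\cdot|)$ is a bijection of $R\cs(\R)$ onto $R\cs(\Rd)$. A radial distribution is determined by its values on radial test functions. Hence the two operators are inverse to each other.

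\medskip
{\em Step 2.} Necessity. Consider general data $(n,m,\beta,\tau,a)$ with $a>-m$. Suppose that $Tf=|y|^af(|y|e_1)$ satisfies $\|Tf|X_m^{\beta-a}\|\ls\|f|X_n^\beta\|$ for $f\in RC_0^\infty(\R^n)$. We claim:
\begin{equation}\label{nec}
a<0\ \Longrightarrow\ \tau<0,\qquad\qquad a+m<n\ \Longrightarrow\ \tau+a>-m .
\end{equation}
Let $\kappa=a+m$. For an atom $h$ on $\R^n$ put $f_k=\sum_{k\le j<2k}2^{-j\tau}h(2^j\cdot)$. By parts (ii) and (iii) of Lemma \ref{test}, for every $\Theta$ allowed there for $X_m^{\beta-a}$, the numbers
\[
z_i:=2^{i(\tau+\kappa)}\langle Tf_k,\Theta(2^i\cdot)\rangle
\]
satisfy $\|z|\ell_r\|\ls k^{1/r}$. So for large $k$ it is impossible that $k$ of them are at least $\omega_mk$.

{\em Substep 2.1.} Suppose that $a<0$ and $\tau\ge0$. Take $h=c\,\Delta^M\big(|x|^{2M}\psi(2|x|)\big)$, with $c$ chosen so that $h=1$ for $|x|\le1/2$. Since $0<\kappa<m$, Lemma \ref{test}(i) provides an atom $\Theta$ on $\R^m$ with $\int|y|^a\Theta(y)\,dy=\omega_m$. The function $f_k$ is constant on $|x|\le2^{-2k}$. Hence for all $i\ge2k$
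\[
z_i=\omega_m\sum_{k\le j<2k}2^{(i-j)\tau}\ge\omega_mk ,
\]
a contradiction.

{\em Substep 2.2.} Suppose that $\kappa<n$ and $\tau+\kappa\le0$. Take $h$ from Lemma \ref{test}(i) and $\Theta=\psi(|\cdot|)$. This $\Theta$ is allowed, because $\tau+a<0$. For $0\le i\le k$ we have $\Theta(2^i\cdot)=1$ on $\supp Tf_k$, and so
\[
z_i=\omega_m\sum_{k\le j<2k}2^{(i-j)(\tau+\kappa)}\ge\omega_mk .
\]
This contradiction completes the proof of \eqref{nec}.

{\em Substep 2.3.} We return to the data of Theorem \ref{main}. If $a\ne0$, then the first implication in \eqref{nec} applies to one of $\tr_a$ and $\ext_a$. It yields $\max(\tau,\tau+a)<0$. If $a\ne d-1$, then the second implication applies to one of them. It yields $\tau+a>-1$ if $a<d-1$, and $\tau>-d$ if $a>d-1$. In either case the other of these two inequalities follows as well. Thus $a=0$ forces (a), $a=d-1$ forces (c), and every other value forces (b).

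\medskip
{\em Step 3.} Proof of Corollary \ref{classical}. If $\tau>-1$, take $a=0$. If $-d<\tau\le-1$, take $a$ with $-1-\tau<a<\min(-\tau,d/p)$. This is possible because $s>-1$. If $\tau\le-d$, take $a=d-1$ and note that $d/p\ge s+d>a$. Finally, $a<d/p$ means that $(d-1)/p-a>-1/p$, so Lemma \ref{weighted} applies.
\epr

\subsection{Proof of Theorem \ref{plain}}

Let $\beta=(d-1)/p$, $\{m,n\}=\{1,d\}$ and $\kappa=-\tau=d/p-s$. We have to show that $\tr X_n^\beta\subset\tr X_m^\beta$ if, and only if, $\kappa\notin\Sigma_m\setminus\Sigma_n$.

\medskip
{\em Step 1.} Sufficiency, together with the bounded operator, is Proposition \ref{transfer} with $a=0$.

\medskip
{\em Step 2.} Let $\kappa\in\Sigma_m\setminus\Sigma_n$. We take $h$ from Lemma \ref{test}(i) and put
\[
f=\sum_{j\ge1}\lambda_j2^{j\kappa}h(2^j\cdot),\qquad
\lambda_j=\begin{cases}j^{-1-1/r},&r<\infty,\\1,&r=\infty.\end{cases}
\]
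Then $f\in X_n^\beta$ by Lemma \ref{test}(ii). Suppose that $\tr g=\tr f$ for some $g\in X_m^\beta$.

Since $\kappa-m\in2\N_0$, the functions $\Theta_i(y)=|y|^{\kappa-m}\psi(2^i|y|)$ are smooth on $\R^m$. We have $\Theta_i=2^{i(\tau+m)}\Theta_0(2^i\cdot)$ and $\tau<0$. So $(\langle g,\Theta_i\rangle)_i\in\ell_r$ by Lemma \ref{test}(iii).

On the other hand, $\Theta_0-\Theta_i$ vanishes near the origin. Therefore
\begin{align*}
\omega_m^{-1}\langle g,\Theta_0-\Theta_i\rangle
&=\sum_{j\ge1}\lambda_j\int_0^1h(ve_1)\,v^{\kappa-1}\big(1-\psi(2^{i-j}v)\big)\,dv\\
&=\sum_{1\le j<i}\lambda_j\big(1+O(2^{-(i-j)\kappa})\big).
\end{align*}
By \eqref{young} the error terms form a sequence in $\ell_r$. Consequently
\[
\Big(C-\sum_{1\le j<i}\lambda_j\Big)_i\in\ell_r
\]
for some constant $C$. For $r=\infty$ this is false. For $r<\infty$ it forces $C=\sum_j\lambda_j$, but $\sum_{j\ge i}\lambda_j\asymp i^{-1/r}$ is not in $\ell_r$. Hence no such $g$ exists.
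\epr

\section{Decay properties of invariant functions -- proofs}\label{decayproofs}

\subsection{Tubes around orbits}

For $x\in\Rd$ and $j\in\Z$ let $\Gamma_j(x)=\{y:\dist(y,Gx)\le2^{-j}\}$. Since $\rho_d(x)=0$, we have
\begin{equation}\label{V}
2^{-\nu d}\,V_j(x)\le V_{j+\nu}(x)\le2^{-\nu}\,V_j(x),\qquad\nu\ge0 .
\end{equation}

\begin{Lem}\label{tube}
The following relations hold uniformly in $x\in\Rd$.

{\rm(i)} $|\Gamma_j(x)|\asymp V_j(x)$ for all $j\in\Z$.

{\rm(ii)} $\|\lambda_j\,\chi_{\Gamma_j(x)}|\ca(\Rd)\|\asymp\|\lambda_jV_j(x)^{1/p}|\ell_r\|$ for all sequences $(\lambda_j)_{j\in\Z}$.
\end{Lem}

\bpr
{\em Step 1.} Let $\pi$ be the normalized Haar measure of $G$, and let $G_\varepsilon=\{g\in G:|gx-x|\le\varepsilon\}$. We show that
\begin{equation}\label{haar}
\pi(G_\varepsilon)\asymp\prod_{k=1}^d\frac{\varepsilon}{\varepsilon+\rho_k(x)},\qquad\varepsilon>0 .
\end{equation}
Fix $0<\eta\le1$ such that $\exp$ maps $\{X\in\mathfrak g:|X|<\eta\}$ diffeomorphically onto a neighbourhood $U$ of the identity, with Haar density $\asymp1$. For these skew-symmetric matrices the spectral theorem gives
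\[
\tfrac12|Xx|\le|e^Xx-x|\le|Xx| .
\]
In a basis of singular vectors of $L_x$, the set $\{|X|<\eta,\ |Xx|\le\varepsilon\}$ is comparable to a box. Its sides are $\min(1,\varepsilon/\rho_k(x))$ for the positive $\rho_k(x)$, and $1$ in the remaining directions. This proves \eqref{haar} for $G_\varepsilon\cap U$.

Now cover $G$ by finitely many left translates of a neighbourhood $W$ of the identity with $W^{-1}W\subset U$. If $g_0$ belongs to $G_\varepsilon$ and to such a translate $W'$, then $g_0^{-1}(G_\varepsilon\cap W')\subset G_{2\varepsilon}\cap U$. Hence $\pi(G_\varepsilon)\ls\pi(G_{2\varepsilon}\cap U)$, and \eqref{haar} follows.

\medskip
{\em Step 2.} Proof of (i). Let $u_\varepsilon(y)=\pi\{g:|gx-y|\le\varepsilon\}$. By Fubini's theorem, $\int u_\varepsilon(y)\,dy=c\,\varepsilon^d$. Take $\varepsilon=2^{-j}$. The function $u_\varepsilon$ vanishes outside $\Gamma_j(x)$. On $\Gamma_j(x)$ we have $u_\varepsilon\le\pi(G_{2\varepsilon})$ and $u_{2\varepsilon}\ge\pi(G_\varepsilon)$. Thus
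\[
\frac{c\,\varepsilon^d}{\pi(G_{2\varepsilon})}\le|\Gamma_j(x)|\le\frac{c\,(2\varepsilon)^d}{\pi(G_\varepsilon)},
\]
and \eqref{haar} gives (i).

\medskip
{\em Step 3.} Proof of (ii). For $A=B$ it is immediate from (i). Let $A=F$. By (i) and \eqref{V} there is a $\nu$, independent of $x$ and $j$, with $|\Gamma_{j+\nu}|\le|\Gamma_j|/2$. Every point lies in at most $\nu$ of the sets $\Gamma_j\setminus\Gamma_{j+\nu}$. Hence
\[
\sum_j|\lambda_j|^pV_j\ls\int\sup_j|\lambda_j|^p\chi_{\Gamma_j}\,dy ,
\]
which gives the lower bound.

For the upper bound write $\chi_{\Gamma_j}=\sum_{k\ge0}\chi_{\Gamma_{j+k}\setminus\Gamma_{j+k+1}}$ almost everywhere. For fixed $k$ these sets are disjoint in $j$. By \eqref{V} the $k$-th piece has quasi-norm $\ls2^{-k/p}\|\lambda_jV_j^{1/p}|\ell_p\|$, and we sum over $k$.
\epr

\subsection{Proof of Theorem \ref{decay}}

{\em Step 1.} Proof of (i). Let $f\in R_G\aspq(\Rd)$. The functions $S_jf$ are $G$-invariant, so $|S_jf(x)|\le2^NS_j^*f(y)$ for all $y\in\Gamma_j(x)$. For $J\ge0$ put
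\[
\varepsilon_J(x):=\big\|\big(2^{js}\,S_j^*f\cdot\chi_{\Gamma_J(x)}\big)_{j\ge J}\,\big|\ca(\Rd)\big\| .
\]
By (P) we have $\varepsilon_J(x)\ls\|f|\aspq(\Rd)\|$. Lemma \ref{tube}(ii) gives
\[
\big\|\big(2^{js}V_j(x)^{1/p}S_jf(x)\big)_{j\ge J}\,\big|\ell_r\big\|\ls\varepsilon_J(x).
\]
By H\"older's inequality (or by $\ell_r\subset\ell_1$ if $r\le1$),
\begin{equation}\label{tail}
\sum_{j\ge J}|S_jf(x)|\ls\big\|\big(2^{-js}V_j(x)^{-1/p}\big)_{j\ge J}\,\big|\ell_{r'}\big\|\;\varepsilon_J(x).
\end{equation}
Let $x^0\in\Omega$. The functions $\rho_k$ are continuous. Hence $V_j(x)\ge2^{-d}V_j(x^0)$ for all $j$ and all $x$ in a bounded neighbourhood $U$ of $x^0$. So $U\subset\Omega$, and $\Omega$ is open.

If $r>1$, the first factor in \eqref{tail} tends to $0$ as $J\to\infty$, uniformly on $U$. If $r\le1$, the first factor is bounded on $U$ and the second tends to $0$ uniformly. For $A=B$ this holds because $q<\infty$. For $A=F$ it follows from $\sup_{x\in U}|\Gamma_J(x)|\to0$ and the absolute continuity of the integral.

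Thus $f=\sum_jS_jf$ converges locally uniformly on $\Omega$. The estimate in (i) is \eqref{tail} with $J=0$.

\medskip
{\em Step 2.} Proof of (ii). We have $\Gamma_0(x)\subset\{y:|y|\ge|x|-1\}$. If $p,r<\infty$, dominated convergence shows that $\varepsilon_0(x)\to0$ as $|x|\to\infty$. Now apply \eqref{tail} with $J=0$.

\medskip
{\em Step 3.} Proof of (iii). By (i) it suffices to prove the lower bound. Fix $x$ and let $j\ge0$. Let $\vartheta_j$ be the convolution of $\chi_{\Gamma_{j+1}(x)}$ with a radial mollifier of radius $2^{-j-2}$. This function is $G$-invariant, equals $1$ near $x$, is supported in $\Gamma_j(x)$, and satisfies $|D^\alpha\vartheta_j|\ls2^{j|\alpha|}$. Put
\[
\Pi_j(y):=\begin{cases}\big(2^j(|y|-|x|)\big)^{2M}&\text{if }|x|\ge2^{1-j},\\[1mm] |2^jy|^{2M}&\text{if }|x|<2^{1-j}.\end{cases}
\]
On $\Gamma_j(x)$ we have $\big||y|-|x|\big|\le2^{-j}$, and hence $|D^\alpha\Pi_j|\ls2^{j|\alpha|}$ there.

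The functions $\Psi_j:=4^{-jM}\Delta^M(\vartheta_j\Pi_j)$ belong to $R_GC_0^\infty(\Rd)$ and satisfy \eqref{atom} with $\Gamma=Gx$. Moreover, $\Psi_j(x)=(2M)!$ in the first case and $\Psi_j(x)=\prod_{k=1}^M2k(2k+d-2)$ in the second. In both cases $\Psi_j(x)\ge1$.

Let $\lambda_j\ge0$ be a finitely supported sequence, with $\lambda_j=0$ for $j<0$, and let $f=\sum_j\lambda_j\Psi_j$. Then $f(x)\ge\sum_j\lambda_j$. By \eqref{atom},
\[
|\phi_i*f|\ls\sum_{\nu\in\Z}4^{-M|\nu|}\,\lambda_{i+\nu}\,\chi_{\Gamma_{i-|\nu|-1}(x)} .
\]
By Lemma \ref{tube}(ii) and \eqref{V},
\[
\big\|\big(2^{is}\lambda_{i+\nu}\,\chi_{\Gamma_{i-|\nu|-1}(x)}\big)_i\,\big|\ca(\Rd)\big\|\ls2^{|\nu|(|s|+2d/p)}\,\big\|2^{js}V_j(x)^{1/p}\lambda_j\,\big|\ell_r\big\| .
\]
For large $M$ we can sum over $\nu$, and (L) gives
\[
\|f|\aspq(\Rd)\|\ls\big\|2^{js}V_j(x)^{1/p}\lambda_j\,\big|\ell_r\big\| .
\]
The supremum of $\sum_j\lambda_j$ over all $\lambda$ for which the right-hand side is at most $1$ equals $E(x)$. This includes the case $E(x)=\infty$.

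\medskip
{\em Step 4.} Proof of (iv). Let $k\in\N$, and let $U\not\subset\Omega$ be an open ball with rational centre and radius. The set
\[
Z_{U,k}:=\big\{f\in R_G\aspq(\Rd):\ \|f|L_\infty(U)\|\le k\big\}
\]
is closed, convex and symmetric. If it had an interior point, it would contain a ball around $0$. This contradicts (iii) at a point of $U\setminus\Omega$. By Baire's theorem, some $f\in R_G\aspq(\Rd)$ lies in none of these countably many sets. This $f$ has the required property.
\epr

\end{document}
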